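\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\cR{\mathcal{R}}

\begin{document}

\title{On the kernel of the Dynnikov action of virtual braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the action of the virtual braid group $VB_n$ on $\Z^{2n}$ by
Dynnikov's piecewise linear formulas is not faithful for any $n\geq 3$. This
answers a question of Bardakov, Vesnin, and Wiest, who proved faithfulness for
$n=2$. For $n\geq 4$, we give a nontrivial braid that is also undetected by the
birational form of the action, and by the universal $R$-matrix of quantum
$\mathfrak{sl}_2$. Finally, we prove that deciding whether a virtual braid acts
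trivially is coNP-complete when the number of strands is part of the input.
\end{abstract}

\maketitle

\section{Introduction}
Dynnikov \cite{Dyn} defined a piecewise linear action of the braid group $B_n$
on $\Z^{2n}$. A braid is determined by the image of a single vector, and this
gives a very fast solution of the word problem. Bardakov, Vesnin, and Wiest
\cite{BVW} extended the action to the virtual braid group $VB_n$, and asked
whether the extension is faithful \cite[Question 4.1]{BVW}. They proved that it
is for $n=2$. For three, four, and five strands, they tested several billion
random braids without finding an element of the kernel. We prove that the action
is faithful only for $n=2$. The elements of the kernel are given explicitly, and
all the calculations can be checked by hand.

In the second section, we find coordinates in which it is easy to describe one
strand crossing two others. The third section contains the answer to the
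question. In the fourth section, we use an additional strand to get a shorter
element of the kernel, which remains undetected in the birational and quantum
settings. In the fifth section, we show that the kernel is large enough to
encode the unsatisfiable Boolean formulas, so that membership in it is
coNP-complete.

\section{Coordinates for a pair of strands}\label{coords}
We follow the conventions of \cite{BVW}. The group $VB_n$ has generators
$\sigma_1,\ldots,\sigma_{n-1}$ satisfying the braid relations, and generators
$\rho_1,\ldots,\rho_{n-1}$ satisfying the relations of the adjacent
transpositions in $S_n$. The remaining relations are
\[
\sigma_i\rho_j=\rho_j\sigma_i\quad (|i-j|>1),\qquad
\rho_i\rho_{i+1}\sigma_i=\sigma_{i+1}\rho_i\rho_{i+1}.
\]
All actions are on the right, and $[\theta,\eta]=\theta\eta\theta^{-1}\eta^{-1}$.
We write $t^+=\max(0,t)$ and $t^-=t-t^+$.

\begin{definition}\label{action}
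Let $\sigma$ and $\rho$ be the bijections of $\Z^4$ given by
\begin{align*}
(a,b,c,d)\sigma&=\big(a+b^++(d^+-e)^+,\ d-e^+,\ c+d^-+(b^-+e)^-,\ b+e^+\big),\\
(a,b,c,d)\rho&=(c,d,a,b),
\end{align*}
where $e=a-b^--c+d^+$. In the {\it Dynnikov action} of $VB_n$ on the vectors
$(a_1,b_1,\ldots,a_n,b_n)\in\Z^{2n}$, the generators $\sigma_i$ and $\rho_i$
apply, respectively, $\sigma$ and $\rho$ to the pairs numbered $i$ and $i+1$,
and leave the other pairs unchanged.
\end{definition}

The braid relations hold by \cite{Dyn} (see also \cite[Ch.~8]{DDRW}), and the
other relations are checked in \cite{BVW}.

For $i\neq j$, let $R_{ij}=\tau\sigma_1\rho_1\tau^{-1}$, where $\tau$ is a
product of the $\rho$'s that brings the pairs numbered $i$ and $j$ to the first
and second place. The choice of $\tau$ does not matter. For example,
$R_{12}=\sigma_1\rho_1$ and $R_{13}=\rho_2R_{12}\rho_2$. Up to conventions, these
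are the generators of the virtual pure braid group $VP_n$ from \cite{Bar}. The
braid $R_{ij}$ changes only the pairs numbered $i$ and $j$. To describe it, we
set
\[
E_i=a_i-b_i^-,\qquad F_i=b_i^+-a_i.
\]
Either of $(E_i,b_i)$ and $(F_i,b_i)$ can be used as coordinates in place of
$(a_i,b_i)$. Below, a prime marks the value of a coordinate after the braid has
been applied.

\begin{lemma}\label{one}
The braid $R_{ij}$ acts as follows, with the {\it increment} $k=(E_i+F_j)^+$:
\[
b_i'=b_i+k,\qquad b_j'=b_j-k,\qquad E_i'=E_i+b_j',\qquad F_j'=F_j-b_i'.
\]
\end{lemma}
\begin{proof}
It is enough to consider $R_{12}$ acting on $(a,b,c,d)$. Then $e=E_1+F_2$, and
\begin{align*}
(a_1',b_1')&=\big(c+d^-+(b^-+e)^-,\ b+e^+\big),\\
(a_2',b_2')&=\big(a+b^++(d^+-e)^+,\ d-e^+\big).
\end{align*}
This gives the first two formulas. Next,
\begin{align*}
(b_1')^+&=\max(0,b,b+e)=b^++(b^-+e)^+,\\
(b_2')^+&=\max(0,e,d)-e^+=e+(d^+-e)^+-e^+.
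\end{align*}
Since $c+d^-=d-F_2$ and $a+b^+=E_1+b$, we get
\begin{align*}
E_1'&=a_1'+(b_1')^+-b_1'=c+d^-+e-e^+=E_1+d-e^+,\\
F_2'&=(b_2')^+-a_2'=e-e^+-a-b^+=F_2-b-e^+.\qedhere
\end{align*}
\end{proof}

Now let $n\geq 3$. The first strand can cross the second and the third in two
orders, and we name the resulting braids and their quotient:
\[
u=R_{12}R_{13},\qquad v=R_{13}R_{12}=\rho_2u\rho_2,\qquad
w=uv^{-1}=[R_{12},R_{13}].
\]
For the first pair, we use the coordinates $E=E_1$ and $b=b_1$. The second and
the third pair are described together by
\begin{gather*}
f=\max(F_2,\,b_2+F_3),\qquad g=\max(F_3,\,b_3+F_2),\\
s=b_2+b_3,\qquad y=F_2-F_3-b_2.
\end{gather*}
No information is lost here, because
\[
F_3=g-(s+y)^+,\quad b_2=f-F_3-y^+,\quad F_2=y+F_3+b_2,\quad b_3=s-b_2.
\]
Thus, $(E,b,f,g,s,y)$ is a system of coordinates for the first three pairs. The
generator $\rho_2$ exchanges $f$ and $g$, replaces $y$ by $-y-s$, and preserves
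$E$, $b$, and $s$.

The formulas for $f$ and $g$ are the usual tensor product rule for crystals,
taken in the two possible orders. Accordingly, the next lemma is a piecewise
linear counterpart of the cabling identity
$(\mathrm{id}\otimes\Delta)\cR=\cR_{13}\cR_{12}$ for universal $R$-matrices
\cite{CP}.

\begin{lemma}\label{two}
Let $k=(E+f)^+$ and $l=(E+g)^+$.
\begin{enumerate}
\item[(1)] For the braid $u$, we have $b'=b+k$, $s'=s-k$, and $y'=y+k$.
\item[(2)] For the braid $v$, we have $b'=b+l$, $s'=s-l$, and $y'=y$.
\item[(3)] For both $u$ and $v$, we have $E'=E+s'$, $f'=f-b'$, and $g'=g-b'$.
\item[(4)] The braid $w$ preserves $E$, $f$, and $g$, and it gives $b'=b+k-l$,
$s'=s-k+l$, and $y'=y+k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with $u$. Let $P=E+F_2$ and $Q=E+b_2+F_3$, so that $\max(P,Q)=E+f$. By
Lemma \ref{one}, the factor $R_{12}$ has the increment $k_2=P^+$, and it changes
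$E$ to $E+b_2-k_2$. Then the factor $R_{13}$ has the increment $k_3=(Q-k_2)^+$.
Hence $k_2+k_3=\max(0,P,Q)=k$, and
\begin{gather*}
b'=b+k,\qquad b_2'=b_2-k_2,\qquad b_3'=b_3-k_3,\\
E'=E+b_2'+b_3',\qquad F_2'=F_2-b-k_2,\qquad F_3'=F_3-b'.
\end{gather*}
The formulas for $s'$, $y'$, and $E'$ follow at once. So does $g'=g-b'$, because
$b_3'+F_2'=b_3+F_2-b'$. For the last coordinate, we note that
\[
\max(P+k,Q)=\max(P,\,2P,\,P+Q,\,Q)=k_2+\max(P,Q),
\]
and therefore
\[
f'=\max(P+k,Q)-E-k_2-b'=f-b'.
\]
The formulas for $v$ are obtained from these by conjugating with $\rho_2$.
Finally, if we apply the map described in (4), and then $v$, the result is the
map described in (1) and (3). Since $wv=u$, this proves (4).
\end{proof}

\begin{remark}\label{semifield}
In this section we did not use the order of $\Z$, or the law $\max(t,t)=t$. We
only used that $+$ is an abelian group operation which distributes over the
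associative and commutative operation $\max$. In other words, Lemmas \ref{one}
and \ref{two} hold over every semifield.
\end{remark}

\section{Three-strand case}\label{three}
Our plan is to split the lattice into two invariant halves, and to find for each
half a nontrivial braid that fixes it pointwise. These braids will be
commutators of maps with disjoint supports, a device that is standard for groups
of piecewise linear homeomorphisms of the line; see \cite{BS}. Let
\[
\bar w=v^2wv^{-2},\qquad \alpha=[w,\bar w],\qquad \beta=\rho_2\alpha\rho_2,
\qquad \kappa=[\alpha,\beta].
\]
After cancellations, we have
\begin{align*}
\alpha&=u\,v\,u\,v^{-2}u^{-1}v^{3}u^{-1}v^{-2},\\
\beta&=v\,u\,v\,u^{-2}v^{-1}u^{3}v^{-1}u^{-2}.
\end{align*}
Thus, $\kappa$ has a diagram with at most $96$ classical crossings.

\begin{lemma}\label{free}
For every $n\geq 3$, the braid $\kappa$ is nontrivial in $VB_n$.
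\end{lemma}
\begin{proof}
We use the Artin action, extended to virtual braids as in \cite{FRR}. For any
group $G$, the rules $(g_1,g_2)\sigma=(g_2,g_2^{-1}g_1g_2)$ and
$(g_1,g_2)\rho=(g_2,g_1)$ define an action of $VB_n$ on $G^n$. A word
$W(R_{12},R_{13})$ replaces $g_1$ by $W(g_2,g_3)^{-1}g_1W(g_2,g_3)$. Taking
$g_1,\ldots,g_n$ to be a basis of a free group, we see that $R_{12}$ and $R_{13}$
freely generate a free group. Its elements $u$ and $v$ do not commute, so they
also freely generate a free group. The reduced word for $\alpha\beta$ begins with
$u$, and the one for $\beta\alpha$ begins with $v$. Hence
$\alpha\beta\neq\beta\alpha$.
\end{proof}

By Lemma \ref{two}, the difference $f-g$ is preserved by $u$ and $v$. It follows
that the sets
\[
H_+=\{x\in\Z^{2n}: g\geq f\}\quad\text{and}\quad H_-=\{x\in\Z^{2n}: g\leq f\}
\]
are invariant under the group $\langle u,v\rangle$. They are exchanged by
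$\rho_2$.

\begin{lemma}\label{half}
The braid $\alpha$ fixes every vector in $H_+$, and $\beta$ fixes every vector in
$H_-$.
\end{lemma}
\begin{proof}
Let $X=E+g$ and $p=b-s$. By Lemma \ref{two}, the braid $v$ acts on these two
functions by
\begin{equation}\label{plane}
p'=p+2X^+,\qquad X'=X-p'.
\end{equation}
For a vector $x$, let $X_t$ and $p_t$ be their values at $xv^t$. Then
$p_1=X_0-X_1$, and $X_2=X_1-p_1-2X_1^+$. This gives
\begin{equation}\label{wander}
X_0+X_2=2X_1^-\leq 0.
\end{equation}
By part (4) of Lemma \ref{two},
\begin{equation}\label{support}
xw=x\quad\text{whenever}\quad E+\max(f,g)\leq 0.
\end{equation}
On $H_+$, we have $E+\max(f,g)=X$. Thus, a vector $x\in H_+$ can be moved by $w$
only if $X_0>0$, and it can be moved by $\bar w=v^2wv^{-2}$ only if $X_2>0$.
According to \eqref{wander}, these conditions exclude each other. So $w$ and
$\bar w$ are permutations of $H_+$ with disjoint supports, and they commute on
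$H_+$. The statement about $\beta$ follows by conjugating with $\rho_2$.
\end{proof}

\begin{theorem}\label{main}
For every $n\geq 3$, the braid $\kappa$ is a nontrivial element of $VB_n$ that
fixes every vector in $\Z^{2n}$. Consequently, for $n\geq 2$, the Dynnikov action
of $VB_n$ is faithful if and only if $n=2$.
\end{theorem}
\begin{proof}
Both $\alpha$ and $\beta$ preserve $H_+$ and $H_-$. By Lemma \ref{half}, on each
of these sets one of the two braids acts as the identity, and so does their
commutator $\kappa$. Since $H_+\cup H_-=\Z^{2n}$, the braid $\kappa$ acts
trivially. It is nontrivial by Lemma \ref{free}. The case $n=2$ is
\cite[Theorem 4.4]{BVW}.
\end{proof}

\begin{remark}
The kernel meets the free group $\langle u,v\rangle$ in a nontrivial normal
subgroup, so it contains a nonabelian free group. We also note that $\kappa$ was
detected by the Artin action. A different representation of $VB_n$, by
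automorphisms of a free group of rank $n+1$, was shown to be unfaithful for $n=4$
by Chterental \cite{Cht}.
\end{remark}

\section{Four-strand case}\label{four}
The proof of Lemma \ref{half} depends on inequalities. With four strands, there
is a relation that has a purely algebraic reason. Let
\[
w=[R_{12},R_{13}],\qquad \tilde w=[R_{42},R_{43}],\qquad \omega=[w,\tilde w].
\]
The braid $\omega$ has a diagram with $16$ classical crossings.

\begin{lemma}
For every $n\geq 4$, the braid $\omega$ is nontrivial in $VB_n$.
\end{lemma}
\begin{proof}
Consider the homomorphism $VB_n\to S_n$ that sends each $\sigma_i$ to the
identity, and $\rho_i$ to $(i\ \,i+1)$. It sends $R_{ij}$ to the transposition
$(i\ j)$. Thus, the image of $w$ is a $3$-cycle on $\{1,2,3\}$, and the image of
$\tilde w$ is a $3$-cycle on $\{2,3,4\}$. Such permutations do not commute.
\end{proof}

We recall that Dynnikov's map is the tropical form of a birational solution of
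the braid relation \cite{Dyn}. If $\max$ and $+$ are replaced by addition and
multiplication, then Definition \ref{action} becomes
\[
(a,b,c,d)\sigma=\Big(a+ab+bc,\ \frac{bcd}{D},\ \frac{acd}{a+c+ad},\
\frac{D}{c}\Big),
\]
where $D=bc+a(1+b)(1+d)$. Together with the same $\rho$, this gives an action of
$VB_n$ by birational maps in $2n$ variables.

\begin{theorem}
For $n\geq 4$, the braid $\omega$ acts trivially both in the Dynnikov action and
in its birational form.
\end{theorem}
\begin{proof}
By Remark \ref{semifield}, we can treat the two actions at once. For the second
one, we use the semifield of subtraction-free rational functions. We describe the
first four pairs by the coordinates
\[
E_1,\ E_4,\ f,\ g\qquad\text{and}\qquad b_1,\ b_4,\ s,\ y.
\]
Part (4) of Lemma \ref{two} applies to $w$, and, with the fourth pair in place of
the first, to $\tilde w$. Each of these braids preserves the coordinates on the
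left, and translates those on the right by amounts that depend only on the ones
on the left. Any two such maps commute.
\end{proof}

Now we show that the relation survives quantization. We take the algebra
$U=U_h(\mathfrak{sl}_2)$ as in \cite[Section 6.4]{CP}, with $h$-adically
completed tensor products. It has generators $H$ and $X_\pm$, with
$[H,X_\pm]=\pm2X_\pm$ (here the bracket is the Lie bracket). If $K=e^{hH}$, then
\[
\Delta H=H\otimes 1+1\otimes H,\qquad
\Delta X_-=X_-\otimes 1+K^{-1}\otimes X_-.
\]
The universal $R$-matrix has the form $\cR=C\,\Theta(X_+\otimes X_-)$. Here
$C=e^{hH\otimes H/2}$, and $\Theta$ is a power series with constant term $1$,
whose $j$-th coefficient is divisible by $h^j$. It satisfies the Yang--Baxter
equation, and $(\mathrm{id}\otimes\Delta)\cR=\cR_{13}\cR_{12}$. By \cite{Bar},
the group $VP_n$ is defined by the relations
$R_{ij}R_{ik}R_{jk}=R_{jk}R_{ik}R_{ij}$ and $R_{ij}R_{kl}=R_{kl}R_{ij}$, for
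distinct indices. Therefore, $R_{ij}\mapsto\cR_{ij}$ gives a homomorphism from
$VP_n$ to the group of units of $U^{\otimes n}$.

\begin{theorem}\label{quantum}
For $n\geq 4$, the braid $\omega$ is in the kernel of this homomorphism.
\end{theorem}
\begin{proof}
Let $A=X_+K^{-1}$ and $Z=KX_-$. Then $C(X_+\otimes X_-)=(A\otimes Z)C$, so
$\cR=\Theta(A\otimes Z)\,C$. We also have $\Delta Z=Z\otimes K+1\otimes Z$, and
$KZ=e^{-2h}ZK$. The elements $\Delta Z$ and $\Delta^{op}Z$ commute. Indeed,
\begin{align*}
\Delta Z\cdot\Delta^{op}Z&=ZK\otimes KZ+Z^2\otimes K+K\otimes Z^2+Z\otimes Z,\\
\Delta^{op}Z\cdot\Delta Z&=KZ\otimes ZK+Z^2\otimes K+K\otimes Z^2+Z\otimes Z,
\end{align*}
and $ZK\otimes KZ=KZ\otimes ZK$.

The image of $v$ is $(\mathrm{id}\otimes\Delta)\cR$, and the image of $u$ is
$(\mathrm{id}\otimes\Delta^{op})\cR$. Since $\Delta H=\Delta^{op}H$, the factors
coming from $C$ cancel in $uv^{-1}$. Thus, the image of $w$ is
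\[
\Theta\big(A_1(\Delta^{op}Z)_{23}\big)\,\Theta\big(A_1(\Delta Z)_{23}\big)^{-1},
\]
where the subscripts indicate tensor factors. The image of $\tilde w$ is the same
expression with $A_4$ in place of $A_1$. The four elements $A_1$, $A_4$,
$(\Delta Z)_{23}$, and $(\Delta^{op}Z)_{23}$ commute with each other, so the
images of $w$ and $\tilde w$ commute.
\end{proof}

The situation for classical braids is different. There, the same $R$-matrix gives
the faithful Lawrence--Krammer--Bigelow representation; see \cite{JK}.

\section{Recognizing the braids that act trivially}\label{complexity}
For classical braids, and for $VB_2$, triviality of the action is decided by one
fixed vector. In \cite{BVW}, there are examples of virtual $3$-braids that move
less than one percent of the sampled vectors. In this section we show that,
unless P${}={}$NP, there is no efficient test at all. We use nested commutators
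to simulate conjunctions. This idea is known from the work of Barrington
\cite{Barr}; see also \cite{Bir} for coNP-complete word problems in groups related
to Thompson's groups. We need two more properties of the braid $\alpha$.

\begin{lemma}\label{switch}
Let $n=3$.
\begin{enumerate}
\item[(1)] The braid $\alpha$ fixes every vector with
$E+\max(f,g)+4|f-g|\leq 0$.
\item[(2)] If $\xi$ is the vector $(a_1,b_1,a_2,b_2,a_3,b_3)=(0,0,0,1,0,-1)$, then
$f>g$ at $\xi$, and $E=-2$ at $\xi\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ satisfy the inequality in (1). We compare the values $X_t$ and $p_t$ for
the vectors $x$ and $x\bar w$. Since $(x\bar w)v^2=(xv^2)w$, part (4) of Lemma
\ref{two} shows that the two values of $X_2$ are equal, and that the two values
of $p_2$ differ by at most $2|f-g|$. By \eqref{plane} and \eqref{wander}, we have
$X_1=X_2+p_2$ and $X_0=2X_1^--X_2$. So the two values of $X_0$ differ by at most
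$4|f-g|$. As $E+\max(f,g)=X+(f-g)^+$, and $f-g$ is invariant, it follows from
\eqref{support} that $w$ fixes both $x$ and $x\bar w$. Thus,
$xw\bar ww^{-1}\bar w^{-1}=x$.

For (2), we record only $(E,b,f,g,s)$, which is $(0,0,1,0,0)$ at $\xi$. By Lemma
\ref{two},
\[
(0,0,1,0,0)\xrightarrow{\ w\ }(0,1,1,0,-1)\xrightarrow{\ v^2\ }(-2,1,-1,-2,-1).
\]
The last vector is fixed by $w$, according to \eqref{support}. Hence $\bar w$
fixes $\xi w$, and $\xi\alpha=\xi\bar w^{-1}=\xi v^2w^{-1}v^{-2}$. The braid $v$
fixes $\xi$, and
\[
(0,0,1,0,0)\xrightarrow{\ w^{-1}\ }(0,-1,1,0,1)\xrightarrow{\ v^{-2}\ }
(-2,-1,-1,-2,1).\qedhere
\]
\end{proof}

Let $\Phi$ be a Boolean formula in conjunctive normal form, with $m\geq 1$
nonempty clauses. We assume that no variable occurs twice in one clause. The
clauses are numbered $1,\ldots,m$, and the variables are numbered
$m+1,\ldots,N$. We take $n=2N+1$, and call the pairs numbered $2j$ and $2j+1$ the
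$j$-th {\it block}. Let $\alpha_j$ and $\beta_j$ be obtained from $\alpha$ and
$\beta$ by replacing $R_{12}$ and $R_{13}$ with $R_{1,2j}$ and $R_{1,2j+1}$. These
braids involve only the first pair and the $j$-th block. The functions $f$ and
$g$ of the $j$-th block are denoted by $f_j$ and $g_j$.

\begin{definition}
For the $t$-th clause, let $\lambda_t$ be the product that has a factor
$\alpha_j$ for each variable $j$ occurring in the clause without negation, and a
factor $\beta_j$ for each variable $j$ occurring in it with negation. The factors
are arranged in the increasing order of $j$. Let $\gamma_t=[\alpha_t,\lambda_t]$.
For $1\leq i\leq j\leq m$, we define
\[
\Gamma_{i,i}=\gamma_i,\qquad
\Gamma_{i,j}=[\Gamma_{i,r},\Gamma_{r+1,j}]\quad\text{if } i<j,
\text{ where } r=\lfloor (i+j)/2\rfloor.
\]
The {\it braid of the formula} is $\Gamma=\Gamma_{1,m}$.
\end{definition}

The recursion has depth $\lceil\log_2m\rceil$, so $\Gamma$ is a product of at
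most $4m^2$ braids $\gamma_t^{\pm1}$. In particular, a word for it can be written
in polynomial time.

\begin{lemma}\label{unsat}
If $\Phi$ is not satisfiable, then $\Gamma$ acts trivially on $\Z^{2n}$.
\end{lemma}
\begin{proof}
Fix the values of all the differences $f_j-g_j$. The set $\Omega$ of vectors with
these values is invariant under all $\alpha_j$ and $\beta_j$. Declare the
variable $j$ to be true if $f_j>g_j$, and false otherwise. Some clause, say the
$t$-th one, is not satisfied. By Lemma \ref{half}, every factor of $\lambda_t$
acts trivially on $\Omega$. Then so does $\gamma_t$, and so does every iterated
commutator containing $\gamma_t$. Thus, $\Gamma$ acts trivially on $\Omega$, and
such sets cover $\Z^{2n}$.
\end{proof}

\begin{lemma}\label{sat}
If $\Phi$ is satisfiable, then $\Gamma$ moves some vector in $\Z^{2n}$.
\end{lemma}
\begin{proof}
We will give the blocks very different sizes. It is convenient to work in the
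polynomial ring $\Z[M]$, in which a polynomial is positive if its leading
coefficient is positive. A finite calculation in $\Z[M]$, including the
comparisons, remains correct when $M$ is replaced by a sufficiently large
integer. Therefore, the action and all the previous lemmas carry over to
$\Z[M]^{2n}$, and it is enough to find a vector there that is moved by $\Gamma$.
The degree of a vector is the largest degree of its entries, with
$\deg 0=-\infty$. The action commutes with multiplication by $M$. Since
$|t_1^+-t_2^+|\leq|t_1-t_2|$, for any braid $\theta$ we have
\begin{equation}\label{lip}
\deg(x_1\theta-x_2\theta)\leq\deg(x_1-x_2).
\end{equation}
We will apply this to $3$-braids, acting on the first pair and one block.

Fix a satisfying assignment, and define a vector $o$ as follows. Its first pair
is $(0,0)$. If $j$ is a false variable, then its $j$-th block is
$M^j(0,-1,0,1)$, and we let $\theta_j=\beta_j$. For every other $j$, including
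$j\leq m$, its $j$-th block is $M^j(0,1,0,-1)$, and we let $\theta_j=\alpha_j$.
We will use two kinds of sets.

For $1\leq r\leq N+1$, let $U_r$ consist of the vectors in which the blocks
$j\geq r$ are the same as in $o$, while the first pair and the blocks $j<r$ have
degree less than $r$. Then $o\in U_1\subset U_2\subset\cdots\subset U_{N+1}$.
For $1\leq r\leq N$, let $V_r$ consist of the vectors in $U_{r+1}$ in which the
blocks $j<r$ have degree less than $r$, while $E_1$ is negative and has degree
$r$. These sets have the following properties:
\begin{enumerate}
\item[(a)] $U_r$ is invariant under $\alpha_j^{\pm1}$ for $j<r$;
\item[(b)] $V_r$ is fixed pointwise by $\alpha_j$ for $j<r$;
\item[(c)] $U_r\theta_r\subset V_r$;
\item[(d)] the one of $\alpha_r$, $\beta_r$ that is not $\theta_r$ fixes $U_r$
pointwise.
\end{enumerate}
Property (a) follows from \eqref{lip} with $x_2=0$, and (b) from part (1) of
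Lemma \ref{switch}. Property (d) follows from Lemma \ref{half}. To see (c),
suppose that $\theta_r=\alpha_r$. For a vector in $U_r$, the first pair and the
$r$-th block form the vector $M^r\xi$, up to terms of smaller degree. By
\eqref{lip}, their image is $M^r(\xi\alpha)$, up to terms of smaller degree. By
part (2) of Lemma \ref{switch}, the leading term of $E_1$ is now $-2M^r$. The
other blocks do not change. If $\theta_r=\beta_r$, the same argument applies
after exchanging the two pairs of the block.

First, we show that
\begin{equation}\label{clause}
x\gamma_t=x\alpha_t\qquad\text{for } x\in U_{m+1},\ 1\leq t\leq m.
\end{equation}
By (a), the vector $z=x\alpha_t$ is in $U_{m+1}$. Apply to it the factors of
$\lambda_t$, one at a time. By (c) and (d), the vector is in $U_j$ when the factor
with index $j$ is reached. A factor corresponding to a false literal does not
change it, and a factor corresponding to a true literal sends it to $V_j$. The
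clause has a true literal, so $z\lambda_t\in V_r$ for some $r>m$. By (b), the
vector $z\lambda_t$ is fixed by $\alpha_t$. Hence
$x\gamma_t=z\lambda_t\alpha_t^{-1}\lambda_t^{-1}=z$.

Next, we show by induction on $j-i$ that
\begin{equation}\label{all}
x\Gamma_{i,j}=x\alpha_i\qquad\text{for } x\in U_i,\ 1\leq i\leq j\leq m.
\end{equation}
For $i=j$, this follows from \eqref{clause}. For $i<j$, let
$r=\lfloor(i+j)/2\rfloor$. The inductive hypothesis and (c) give
$z=x\Gamma_{i,r}=x\alpha_i\in U_{i+1}\subset U_{r+1}$, and then
\[
z\Gamma_{r+1,j}=z\alpha_{r+1}\in V_{r+1}\subset U_{m+1}.
\]
By (b) and \eqref{clause}, this vector is fixed by $\gamma_i,\ldots,\gamma_r$,
and therefore by $\Gamma_{i,r}$. It follows that
$x\Gamma_{i,j}=z\Gamma_{r+1,j}\Gamma_{i,r}^{-1}\Gamma_{r+1,j}^{-1}=z$, which
proves \eqref{all}.

In particular, $o\Gamma=o\alpha_1\in V_1$. Since $E_1=0$ at $o$, we have
$o\Gamma\neq o$.
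\end{proof}

\begin{theorem}
The following problem is coNP-complete: given $n$ (in unary) and a word in the
generators of $VB_n$, decide whether the word acts trivially on $\Z^{2n}$.
\end{theorem}
\begin{proof}
By Lemmas \ref{unsat} and \ref{sat}, the map $\Phi\mapsto\Gamma$ is a polynomial
time reduction from unsatisfiability. It remains to show that a word which moves
some vector also moves a vector with polynomially many digits.

The action of a word of length $\ell$ is computed by $O(\ell)$ additions,
subtractions, and operations $t\mapsto t^+$. For the letters $\sigma_i^{-1}$, this
is seen by solving the equations of Lemma \ref{one} for the unprimed coordinates.
Suppose that an integer vector is moved. For each operation $t\mapsto t^+$ in the
computation of its image, record an inequality $t\geq0$ or $t\leq 0$ that holds.
The recorded conditions define a cone by $O(\ell)$ homogeneous linear
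inequalities. On this cone, the word acts by an integer matrix $L$. The
coefficients of the inequalities and the entries of $L$ have $O(\ell)$ digits.
For a suitable index $i$ and a suitable sign, the system consisting of these
inequalities and $\pm(xL-x)_i\geq 1$ has a solution. A solvable system of rational
linear inequalities has a rational solution whose size is polynomial in the size
of the system \cite[Ch.~10]{Sch}. Clearing the denominators, we obtain an integer
vector of polynomial size that is moved by the word. This can be verified in
polynomial time.
\end{proof}

\section{Concluding remarks}
We have found two different reasons why Dynnikov coordinates do not separate
virtual braids. The relation $\omega$ comes from the commutativity of the two
ways of combining a pair of strands, and it is present in the piecewise linear,
birational, and quantum settings alike. The relation $\kappa$ needs only three
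strands, but our proof of it uses supports, and so it applies only to the
piecewise linear action. We do not know whether the birational action of $VB_3$
is faithful, or whether the homomorphism of Theorem \ref{quantum} is injective
for $n=3$. It would also be interesting to know whether the problem of Section
\ref{complexity} is coNP-complete for some fixed number of strands.

\end{document}
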